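\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\zcl}{\mathsf{zcl}}
\DeclareMathOperator{\gap}{\mathsf{gap}}
\def\Z{{\mathbb Z}}

\begin{document}

\title[Symmetric products of non-orientable surfaces]
{On the zero-divisor cup lengths of symmetric products of non-orientable
surfaces: a short proof via Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez and Jauhari determined the $k$-th $\Z_2$-zero-divisor cup length of
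the $n$-th symmetric product of the closed non-orientable surface of genus $g$
for all $k\ge2$ and $n,g\ge1$. We give a short proof of their theorem. By
Poincar\'e duality, a longest non-zero product of zero-divisors survives
integration over $k-1$ of the $k$ factors, and the integral is a single
monomial. This gives the upper and lower bounds together, in one formula valid
for all $k$, $n$, and $g$. Davis's formula for even-dimensional real projective
spaces is not assumed, and comes out as the case $g=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

The $k$-th sequential topological complexity $\TC_k(X)$, introduced by
Farber~\cite{Far} for $k=2$ and by Rudyak~\cite{Ru} in general, measures how many
continuous rules are needed to plan a motion through $k$ prescribed points of a
space $X$. Its standard cohomological lower bound is the $k$-th zero-divisor cup
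length $\zcl_k(X)$, taken here with $\Z_2$-coefficients.

For real projective spaces $P^m$, this bound was studied in~\cite{CAG+} and
computed by Davis~\cite{Dav}. The space $P^{2n}$ is the case $g=1$ of the $n$-th
symmetric product $SP^n(N_g)$ of the closed non-orientable surface of genus $g$.
Building on Davis's work, Gonz\'alez and Jauhari~\cite{GJ} recently computed
$\zcl_k(SP^n(N_g))$ in all cases. Their answer and its proof split according to
whether $k$ is $2$, odd, or even and at least $4$, and further according to the
size of $g$. In this paper, we obtain all of these cases from one calculation.
The statement uses the following notation, taken from~\cite{Dav,GJ} with small
changes.

\begin{definition}\label{def:notation}
Let $k\ge2$, and let $m=\sum_{j\ge0}\delta_j2^j$ with $\delta_j\in\{0,1\}$.
Put
\[
Z_i(m):=\sum_{j=0}^i(1-\delta_j)2^j,\qquad
S(m):=\{i\ge1\mid \delta_{i-1}=\delta_i=1,\ \delta_{i+1}=0\},
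\]
where $Z_{-1}(m)=0$. Let $B_k(m)$ be the set of sums $b_2+\cdots+b_k$ of
non-negative integers for which every $\binom{m+b_r}{m}$ is odd. This set
contains $0$, and we put
\[
R_k(m):=\min\{m-b\mid b\in B_k(m),\ b\le m\}.
\]
Finally, for a closed manifold $X$, put $\gap_k(X):=k\dim(X)-\zcl_k(X)$.
\end{definition}

Here is the uniform formula, to be proven in Section~\ref{sec:zd}.

\begin{thm}\label{thm:main}
Let $k\ge2$ and $n,g\ge1$, and write $R=R_k(n)$. Then
\begin{equation}\label{eq:main}
\gap_k(SP^n(N_g))=
\max\left\{0,\ 2R-(k-1)g,\ R-\left\lfloor\tfrac{k-1}{2}\right\rfloor g\right\}.
\end{equation}
Moreover, $R=\max_{i\ge-1}\{2^{i+1}-1-kZ_i(n)\}$.
\end{thm}

The case distinctions of~\cite{GJ} record which entry of~\eqref{eq:main} is
largest. We make this comparison in Sections~\ref{sec:k2} and~\ref{sec:k3}, and so
recover the main results of that paper in their original form.

\begin{thm}[{\cite[Theorem~1.1]{GJ}}]\label{thm:k2}
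For $g\ge1$ and $2^e\le n<2^{e+1}$ with $e\ge0$,
\[
\zcl_2(SP^n(N_g))=
\begin{cases}
2^{e+2}+g-2&\text{if } g\le 2n-2^{e+1}+1;\\
2^{e+1}+2n-1&\text{if } g\ge 2n-2^{e+1}+1.
\end{cases}
\]
\end{thm}

\begin{thm}[{\cite[Theorems~1.4 and~1.5]{GJ}}]\label{thm:k3}
Fix $k\ge3$ and $n,g\ge1$, and write $G=\gap_k(P^{2n})$. The number
$\gap_k(SP^n(N_g))=2nk-\zcl_k(SP^n(N_g))$ equals
\begin{enumerate}[(a)]
\item $\displaystyle\max_{i\in S(2n)}\{0,\ 2^{i+1}-1-kZ_i(2n)-(k-1)(g-1)\}$,
for odd $k$, and also for even $k$ when $g\le\lfloor G/k\rfloor+1$;
\item $\frac{G+1}{2}-\left(\frac k2-1\right)(g-1)$, for even $k$ when
$\lfloor G/k\rfloor+2\le g\le\lfloor G/(k-2)\rfloor+1$;
\item $0$, for even $k$ when $g\ge\lfloor G/(k-2)\rfloor+2$.
\end{enumerate}
\end{thm}

The proofs use the description of the ring $H^*(SP^n(N_g))$ by Kallel and
Salvatore, Poincar\'e duality, and Lucas's theorem. They do not rely on any
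result of~\cite{GJ} or~\cite{Dav}.

\subsection*{Notations and conventions}
Cohomology and tensor products are over $\Z_2$. For $I\subset\{1,\dots,g\}$, we
write $x_I=\prod_{i\in I}x_i$. A maximum such as the one in
Theorem~\ref{thm:k3}~(a) is $0$ when $S(2n)$ is empty.

\section{Preliminaries and related work}\label{sec:prelim}

\subsection{Symmetric products and zero-divisors}
The space $SP^n(N_g)$ is the quotient of $(N_g)^n$ by permutations of the
coordinates. It is a closed connected $2n$-manifold, and
$SP^n(N_1)\cong P^{2n}$; see~\cite{KS}.

For a closed connected manifold $X$, the diagonal $X\to X^k$ induces the
multiplication $\mu\colon H^*(X)^{\otimes k}\to H^*(X)$. Its kernel $K$ is the
ideal of \emph{$k$-th zero-divisors}, and $\zcl_k(X)$ is the largest $N$ with
$K^N\ne0$. One has $\zcl_k(X)\le\TC_k(X)\le k\dim(X)$; see~\cite{Ru,BGRT}.

\subsection{Comparison with the earlier computations}
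The idea of looking at terms with the top class in all tensor factors but one is
due to Davis. The number $m-R_k(m)$ is his $\widetilde h_k(m)$
\cite[Section~2]{Dav}. He evaluates it by a recursion on the leading binary digit
(Lemma~\ref{lem:R} uses the last digit instead). A further argument with binary
expansions then shows that the other terms give no longer products, so that
$R_k(m)=\gap_k(P^m)$.

Gonz\'alez and Jauhari get their lower bounds by extending Davis's products case
by case. Their upper bounds are proven separately. The hardest one, for
Theorem~\ref{thm:k3}~(b), uses a capacity function on basis elements and a
minimization over tuples of exponents~\cite[Sections~5 and~9]{GJ}. We follow
\cite{CAG+} and \cite[Section~6]{GJ} in our choice of generators for $K$, and the
latter in collecting their squares.

What is different here is that Lemma~\ref{lem:duality} shows in advance that the
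terms singled out by Davis detect every longest product. No other term has to be
examined, so no separate vanishing argument is needed. The lemma itself is a
version of the classical fact that the classes annihilated by $K$ are the
multiples of the diagonal class (for this class, see~\cite[\S11]{MS}).

\section{Consequences and observations}\label{sec:obs}

\begin{ex}
By Lemma~\ref{lem:R}, one computes $R_k(n)$ by starting from $0$ and reading the
binary digits of $n$ from left to right. A digit $1$ replaces $R$ by $2R+1$, and
a digit $0$ replaces it by $\max\{0,2R-k+1\}$. For $n=51$, with digits $110011$,
this gives $39$, $27$, $15$ for $k=2,3,4$, and $3$ for $k\ge5$. Hence
\[
\gap_k(SP^{51}(N_g))=
\begin{cases}
\max\{78-g,\ 39\}&\text{if }k=2;\\
\max\{0,\ 54-2g\}&\text{if }k=3;\\
\max\{0,\ 30-3g,\ 15-g\}&\text{if }k=4;\\
\max\{0,\ 6-(k-1)g\}&\text{if }k\ge5,
\end{cases}
\]
in agreement with~\cite[Example~3.1]{GJ}.
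\end{ex}

The three sufficient conditions for maximality of $\TC_k$
in~\cite[Corollary~1.6~(i)]{GJ} now merge into one.

\begin{corollary}
The equality $\zcl_k(SP^n(N_g))=2nk$ holds if and only if
$\lfloor\frac{k-1}{2}\rfloor g\ge R_k(n)$. In that case,
$\TC_k(SP^n(N_g))=2nk$.
\end{corollary}

\begin{proof}
The second entry of~\eqref{eq:main} is at most twice the third, so the maximum is
$0$ exactly when the third entry is non-positive. Now use
$\zcl_k\le\TC_k\le2nk$.
\end{proof}

\section{Cohomological aspects}\label{sec:cohomology}

From now on, $X=SP^n(N_g)$ and $A=H^*(X)$. Let $\varphi\colon A\to\Z_2$ be
evaluation on the fundamental class, so that $\varphi$ vanishes outside degree
$2n$.

\subsection{The cohomology of $SP^n(N_g)$}

\begin{thm}[{\cite[Section~4]{KS}}]\label{thm:KS}
The ring $A$ is the quotient of $\Z_2[x_1,\dots,x_g,y]$, where $\deg x_i=1$ and
$\deg y=2$, by the relations $x_i^2=y$ for all $i$, and $x_Iy^s=0$ for
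$|I|+s>n$.
\end{thm}

If only the relations $x_i^2=y$ are imposed, the monomials $x_Iy^s$ form a basis.
Multiplication by $x_i$ or $y$ sends each of them to another one without lowering
$|I|+s$, so those with $|I|+s>n$ span an ideal. The remaining ones therefore form
a basis of $A$. In particular,
\begin{equation}\label{eq:nonzero}
y^b\,x_1^{d_1}\cdots x_g^{d_g}\ne0
\iff b+\sum_{i=1}^g\left\lceil\frac{d_i}{2}\right\rceil\le n.
\end{equation}
Since $|I|+2s=2n$ and $|I|+s\le n$ force $s=n$, we also have
\begin{equation}\label{eq:top}
\varphi(x_Iy^s)=1\iff I=\varnothing\text{ and }s=n.
\end{equation}

\subsection{Integration over $k-1$ factors}
Define a linear map
\[
\Phi\colon A^{\otimes k}\to A,\qquad
\Phi(a_1\otimes\cdots\otimes a_k)=\varphi(a_2)\cdots\varphi(a_k)\,a_1.
\]
It lowers degrees by $2n(k-1)$.

\begin{lemma}\label{lem:duality}
If $P\in A^{\otimes k}$ is non-zero and $PK=0$, then $\Phi(P)\ne0$.
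\end{lemma}

\begin{proof}
Poincar\'e duality for $X^k$ provides $w\in A^{\otimes k}$ with
$\varphi^{\otimes k}(Pw)=1$. The class $w'=\mu(w)\otimes1\otimes\cdots\otimes1$
differs from $w$ by an element of $K$, so $Pw=Pw'$. Thus
$1=\varphi^{\otimes k}(Pw')=\varphi\bigl(\Phi(P)\,\mu(w)\bigr)$.
\end{proof}

\section{$k$-th zero-divisors}\label{sec:zd}

Let $x_{r,i}$ and $y_r$ be the copies of $x_i$ and $y$ in the $r$-th factor of
$A^{\otimes k}$.

\begin{proposition}\label{prop:reduction}
The number $\zcl_k(X)-2n(k-1)$ is the largest degree of a non-zero monomial
\[
y^b\,x_1^{d_1}\cdots x_g^{d_g}\in A
\qquad\text{with } b\in B_k(n)\text{ and } 0\le d_i\le k-1.
\]
\end{proposition}

\begin{proof}
The classes $x_{1,i}+x_{r,i}$ with $2\le r\le k$ lie in $K$. They generate it,
because the $x_i$ generate $A$, so that modulo these classes every $w$ is
congruent to $\mu(w)\otimes1\otimes\cdots\otimes1$. As they have degree one,
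$\zcl_k(X)$ is the largest degree of a non-zero product $P$ of them. A product of
that degree satisfies $PK=0$, and hence $\Phi(P)\ne0$ by Lemma~\ref{lem:duality}.
Conversely, $\Phi(P)\ne0$ implies $P\ne0$. So $\zcl_k(X)-2n(k-1)$ is the largest
degree of a non-zero $\Phi(P)$, as $P$ runs over all products of the generators.

Since $(x_{1,i}+x_{r,i})^2=y_1+y_r$, these products are exactly the classes
\[
P=\prod_{r=2}^k\Bigl[(y_1+y_r)^{s_r}\prod_{i\in I_r}(x_{1,i}+x_{r,i})\Bigr],
\qquad s_r\ge0,\quad I_r\subset\{1,\dots,g\}.
\]
For $r\ge2$, only the $r$-th bracket involves the $r$-th tensor factor.
By~\eqref{eq:top}, a term in the expansion of this bracket contributes to
$\Phi(P)$ only if it puts exactly $y^n$ in that factor and all the $x_i$ with
$i\in I_r$ in the first factor. Therefore $\Phi(P)=0$ if some $s_r<n$. Otherwise,
writing $s_r=n+b_r$, we get
\[
\Phi(P)=\prod_{r=2}^k\binom{n+b_r}{n}\,y^{b_r}x_{I_r}.
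\]
When all the binomial coefficients are odd, this is the monomial in the statement
with $b=b_2+\cdots+b_k$ and $d_i=\#\{r\mid i\in I_r\}$. Every $b\in B_k(n)$ and
every tuple $(d_i)\in\{0,\dots,k-1\}^g$ arise together in this way.
\end{proof}

\begin{lemma}\label{lem:R}
Put $\omega_1=1$ and $\omega_0=1-k$. Then $R_k(0)=0$, and
\begin{equation}\label{eq:rec}
R_k(2m+\delta)=\max\{0,\ 2R_k(m)+\omega_\delta\}
\qquad\text{for } m\ge0,\ \delta\in\{0,1\}.
\end{equation}
Consequently, $R_k(m)=\max_{i\ge-1}f_m(i)$, where
\[
f_m(i):=2^{i+1}-1-kZ_i(m)=\sum_{j=0}^i\omega_{\delta_j}2^j
\]
and the $\delta_j$ are the binary digits of $m$.
\end{lemma}

\begin{proof}
By Lucas's theorem, $\binom{m+b}{m}$ is odd exactly when $m$ and $b$ have no
binary digit $1$ in the same position. Splitting off the last digit of each $b_r$
gives
\[
B_k(2m+1)=2B_k(m),\qquad B_k(2m)=2B_k(m)+\{0,1,\dots,k-1\}.
\]
In both cases, only the $b\in B_k(m)$ with $b\le m$ yield elements not exceeding
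$2m+\delta$. For such a $b$, the least non-negative difference between
$2m+\delta$ and an element it yields is $\max\{0,2(m-b)+\omega_\delta\}$. This
proves~\eqref{eq:rec}. The function $m\mapsto\max_{i\ge-1}f_m(i)$ vanishes at $0$
too. It satisfies the same recursion, because $f_{2m+\delta}(-1)=0$ and
$f_{2m+\delta}(i+1)=2f_m(i)+\omega_\delta$ for $i\ge-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expression for $R$ is in Lemma~\ref{lem:R}. Put $q=\lfloor\frac{k-1}2\rfloor$.
Fix $b\in B_k(n)$ with $b\le n$, and let $\rho=n-b$. By~\eqref{eq:nonzero}, the
monomial of Proposition~\ref{prop:reduction} is non-zero exactly when
$\sum_i\lceil d_i/2\rceil\le\rho$. Each $d_i$ is at most $2\lceil d_i/2\rceil$,
at most $k-1$, and at most $\lceil d_i/2\rceil+q$. Hence
\[
\sum_i d_i\le\min\{2\rho,\ (k-1)g,\ \rho+qg\}.
\]
This bound is attained. If $\rho\le qg$, take even numbers $d_i\le2q$ with sum
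$2\rho$. If $\rho>qg$, take all $d_i=2q$, and then, if $k$ is even, raise
$\min\{g,\rho-qg\}$ of them by one.

For the given $b$, the least value of $2n-(2b+\sum_id_i)=2\rho-\sum_id_i$ is
therefore
\[
\max\{0,\ 2\rho-(k-1)g,\ \rho-qg\}.
\]
By Proposition~\ref{prop:reduction}, $\gap_k(X)$ is the minimum of this quantity
over $b$. It is non-decreasing in $\rho$, and the least value of $\rho$ is
$R_k(n)$.
\end{proof}

\section{The case of $k=2$}\label{sec:k2}

\begin{proof}[Proof of Theorem~\ref{thm:k2}]
The largest $b<2^{e+1}$ sharing no binary digit $1$ with $n$ is $2^{e+1}-1-n$,
which is less than $n$. So $R=R_2(n)=2n-2^{e+1}+1>0$, and~\eqref{eq:main} reads
$\gap_2(X)=\max\{2R-g,R\}$. Thus $\zcl_2(X)$ equals $4n-2R+g=2^{e+2}+g-2$ for
$g\le R$, and $4n-R=2^{e+1}+2n-1$ for $g\ge R$.
\end{proof}

\section{The case of $k\ge3$}\label{sec:k3}

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
Write $R=R_k(n)$ and $f=f_{2n}$, and let $u$ and $v$ be the second and third
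entries of~\eqref{eq:main}. When $g=1$, we have $v=\lceil u/2\rceil\le\max\{0,u\}$.
So Theorem~\ref{thm:main} and Lemma~\ref{lem:R} give
\[
G=\max\{0,2R-k+1\}=R_k(2n)=\max_{i\ge-1}f(i).
\]
Suppose $G>0$. Let $i\ge0$ be the least index with $f(i)=G$, and let $\delta_j$
be the binary digits of $2n$. Comparing $f(i)$ with $f(i\pm1)$ shows that
$\delta_i=1$ and $\delta_{i+1}=0$. Then $i\ge1$, since $2n$ is even. Also
$\delta_{i-1}=1$, for otherwise $f(i)-f(i-2)=2^i-(k-1)2^{i-1}\le0$. Thus
$i\in S(2n)$. Whether or not $G>0$, we obtain Davis's formula
$G=\max_{i\in S(2n)}\{0,f(i)\}$. The expression in~(a) is therefore
\[
\max\{0,\ G-(k-1)(g-1)\}.
\]

If $G=0$, then $R\le\lfloor\frac{k-1}2\rfloor$, so $u,v\le0$ and $\gap_k(X)=0$
for all $g$. This agrees with~(a) and~(c), and the range in~(b) is empty.

Now let $G>0$, so that $G=2R-k+1$ and $u=G-(k-1)(g-1)$. If $k$ is odd, then
$u=2v$, which gives~(a). If $k$ is even, then $G$ is odd, and
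\[
v=\frac{G+1}2-\Bigl(\frac k2-1\Bigr)(g-1),\qquad 2(u-v)=G-k(g-1)-1.
\]
Since $G-k(g-1)$ is odd, it follows that
\[
u\ge v\iff g\le\lfloor G/k\rfloor+1,\qquad
v>0\iff g\le\lfloor G/(k-2)\rfloor+1.
\]
Hence $\max\{0,u,v\}$ equals $\max\{0,u\}$, $v$, and $0$ in the ranges~(a), (b),
and~(c), respectively.
\end{proof}

\end{document}
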